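\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[margin=2.6cm]{geometry}

\newcommand\HH{\mathtt{H}}
\newcommand\PP{\mathtt{P}}
\newcommand\XX{\mathtt{X}}
\newcommand\ZZ{\mathtt{Z}}
\newcommand\hh{\mathrm{h}}
\newcommand\cnot{\mathtt{CNOT}}
\newcommand\cz{\mathtt{CZ}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}_2}
\newcommand\ii{\mathrm{i}}
\newcommand\ee{\mathrm{e}}
\newcommand\T{\mathrm{T}}
\newcommand\GL{\mathrm{GL}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{Exact normal forms of stabilizer circuits\\ in linear time per gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
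Bataille showed that a stabilizer circuit of $\ell$ gates on $n$ qubits can be written in the normal form CX-CZ-P-Z-X-H-CZ-P-H, with its exact global phase, in time $O(\ell n^2)$. We lower this time to $O(\ell n+n^\omega)$, where $\omega<2.38$ is a matrix multiplication exponent, and we make the output canonical. The best previous bound, even for a single amplitude with its phase, was $O(\ell n^{\omega-1})$. Our algorithm replaces the binary stabilizer tableau by a symplectic matrix of size $2n+2$ over $\Z/8$. A gate is at most four row operations on this matrix, and the sign that a tableau loses is recovered from one determinant modulo 8. We deduce a phase-sensitive stabilizer simulator in which a Hadamard gate costs $O(n)$ instead of $O(n^2)$. Within the same time bound we also compute a $\cz$-reduced normal form, and an exactly equal circuit with at most $(2+o(1))n^2/\log_2n$ two-qubit gates.
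\end{abstract}

\section{Introduction}

The Hadamard, phase and $\cnot$ gates generate the Clifford group, and circuits of these gates are called stabilizer circuits. Such a circuit can be simulated with a binary tableau at a cost of $O(n)$ per gate \cite{AG}. The tableau is also the usual starting point for rewriting a circuit as a short sequence of layers \cite{AG,MR,BM}; the ZX-calculus offers another route \cite{DKPW}. However, a tableau determines an operator only up to a scalar. This scalar matters whenever Clifford operators or stabilizer states are added, as in the simulation of universal circuits by stabilizer decompositions \cite{BBC} or the verification of circuits with symbolic rotations \cite{KPS}.

So far, keeping the scalar has been more expensive than dropping it. Bataille \cite[Theorem 5]{Ba} computes a normal form with its exact phase in time $O(\ell n^2)$. The CH-form of Bravyi \textit{et al.} \cite{BBC} spends $O(n^2)$ on a Hadamard gate, and quadratic form expansions \cite{dBH} have the same worst case. Kliuchnikov, Paetznick and da Silva \cite{KPS} adapt the CH-form to unitaries and adaptive circuits. Pang and Solomonik \cite{PS} use fast Gaussian elimination to compute an amplitude in time $O(\ell n^{\omega-1})$ when $\ell=\Omega(n)$. To our knowledge this is the best bound known for general circuits (see the recent comparison in \cite[Section 7.4]{Ge}).

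In this paper we show that the phase can be kept at $O(n)$ per gate. Our main result (Theorem \ref{main}) computes the normal form of \cite{Ba}, phase included, in deterministic time
\[O(\ell n+n^\omega).\]
After discarding idle qubits we have $n\le2\ell$, so this is never worse than $O(\ell n^{\omega-1})$. For $\ell\ge n^{\omega-1}$ it gains a factor $n$ over \cite{Ba,BBC,dBH} and a factor $n^{\omega-2}$ over the general bound of \cite{PS}. It is then the cost of running an ordinary tableau. Schoolbook linear algebra already gives $O(\ell n+n^3)$.

The method has three steps. One extra qubit makes the circuit real. An amplitude of a real circuit is a quadratic Gauss sum, and by a formula of Levine \cite{Le} a nondegenerate sum of this kind depends only on a determinant modulo 8. This determinant can have order as large as $n+O(\ell)$, but it agrees up to sign with a minor of a transfer matrix of size $2n+2$, which is cheap to update.

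Section \ref{background} sets up the notation. Section \ref{groups} relates real stabilizer circuits to symplectic matrices modulo 8, and Section \ref{NF} derives the normal forms. Section \ref{states} treats stabilizer states, measurements and amplitudes. Section \ref{count} deals with the gate count.

\section{Stabilizer circuits and notation}\label{background}

We mostly use the notation of \cite{Ba}. Qubits are numbered from $0$. The gates $\HH_j,\PP_j,\XX_j,\ZZ_j$ act on qubit $j$, with $\PP=\mathrm{diag}(1,\ii)$. A vector subscript denotes a layer, as in $\HH_\alpha=\prod_j\HH_j^{\alpha_j}$. We write $\hh$ for the product of the Hadamard gates on all qubits, and $\zeta=\ee^{\ii\pi/4}$.

The $\cnot$ gate with target $j$ and control $k$ is $X_{jk}$, and the $\cz$ gate is $Z_{jk}$. For a matrix $G$ that is invertible modulo 2, the $\cnot$ layer $X_G$ sends $\ket x$ to $\ket{Gx\bmod2}$. For a symmetric binary matrix $B$ with zero diagonal, $Z_B=\prod_{j<k}Z_{jk}^{B_{jk}}$. Circuits are written as matrix products, so the rightmost gate acts first.

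Let $\Gamma$ be a symmetric matrix over $\Z$ or $\Z/8$. The residue of $x^\T\Gamma x$ modulo 4 depends only on $x$ modulo 2. We set $\Delta_\Gamma\ket x=\ii^{x^\T\Gamma x}\ket x$. Then
\begin{equation}\label{diag}
\Delta_\Gamma=\ZZ_v\PP_bZ_B,\quad\text{where }\Gamma_{jj}\equiv b_j+2v_j\ (\mathrm{mod}\ 4),\ \ \Gamma_{jk}\equiv B_{jk}\ (\mathrm{mod}\ 2)\text{ for }j\ne k.
\end{equation}
The binary data $v,b,B$ are determined by the operator, as one sees on inputs of weight one and two. We call $\Gamma$ \emph{even} if it is symmetric and its diagonal entries are even. The following rules are checked on basis vectors:
\begin{equation}\label{rules}
X_G^{-1}\Delta_\Gamma X_G=\Delta_{G^\T\Gamma G},\quad X_G\ZZ_v=\ZZ_{G^{-\T}v}X_G,\quad X_G\hh=\hh X_{G^{-\T}},\quad \ZZ_u\hh=\hh\XX_u.
\end{equation}

We use the standard encoding of complex amplitudes by one extra qubit \cite{RG}, which we number $n$. For an operator $C$ on $n$ qubits, put
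\[\widehat C=\mathrm{Re}\,C\otimes I+\mathrm{Im}\,C\otimes\XX\ZZ.\]
Since $(\XX\ZZ)^2=-I$, the map $C\mapsto\widehat C$ is multiplicative. It leaves real gates unchanged, and
\begin{equation}\label{real}
\widehat{\PP_j}=X_{nj}Z_{jn},\qquad
\bra yC\ket x=\bra{y,0}\widehat C\ket{x,0}+\ii\bra{y,1}\widehat C\ket{x,0}.
\end{equation}
Thus a stabilizer circuit on $n$ qubits becomes a real stabilizer circuit on $n+1$ qubits.

Time is the number of operations on elements of $\Z/8$ and on indices. We fix $2<\omega\le3$ such that $n\times n$ matrices over $\Z/8$ can be multiplied in time $O(n^\omega)$. The bound $\omega<2.38$ of \cite{CW} holds over any commutative ring. Over $\F$, the lexicographically first maximal independent set of rows and an LU decomposition with pivoting can be found in time $O(n^\omega)$ \cite{IMH}. If a matrix over $\Z/8$ has odd determinant, this decomposition gives a permutation that makes all leading principal minors odd. Recursive block elimination then gives its determinant and inverse over $\Z/8$ in time $O(n^\omega)$.

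\section{A group of matrices modulo 8 underlying real circuits}\label{groups}

In this section there are $m$ qubits, and a \emph{real circuit} is a word in the gates $\HH_j$, $\ZZ_j$, $Z_{jk}$. This covers $\XX_j=\HH_j^3\ZZ_j\HH_j$ and $X_{jk}=\HH_j^3Z_{jk}\HH_j$.

\begin{defi}
The \emph{lift} of a gate is the following linear map on pairs $(x,p)\in(\Z/8)^m\times(\Z/8)^m$:
\begin{align*}
\HH_j&:\ (x_j,p_j)\mapsto(-p_j,x_j),\\
\ZZ_j&:\ p_j\mapsto p_j+2x_j,\\
Z_{jk}&:\ (p_j,p_k)\mapsto(p_j+x_k,\ p_k+x_j).
\end{align*}
The lift of a real circuit is the product of the lifts of its gates, in the same order. We write it in $m\times m$ blocks as
\[M=\begin{pmatrix}E&F\\K&L\end{pmatrix}.\]
The lifts of all real circuits form a finite group $\Theta_m$.
\end{defi}

Composing these maps, the above word for $X_{jk}$ lifts to
\begin{equation}\label{cnotlift}
x_j\mapsto x_j+x_k,\qquad p_k\mapsto p_k-p_j.
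\end{equation}
We denote by $J_S$ the lift of $\HH_S=\prod_{j\in S}\HH_j$, and by $J=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$ the lift of $\hh$.

Each generator preserves the symplectic form $x\cdot p'-p\cdot x'$ and the parity of $x\cdot p$. Hence so does every $M\in\Theta_m$. In particular $F^\T L$ and $EF^\T$ are symmetric, $L^\T E-F^\T K=I$, and
\[M^{-1}=\begin{pmatrix}L^\T&-F^\T\\-K^\T&E^\T\end{pmatrix}.\]

Modulo 4, the lift is a signed tableau in the sense of \cite{dB}.

\begin{lem}\label{pauli}
Let $W(x,p)=\ii^{x\cdot p}\XX_x\ZZ_p$. If the real circuit $R$ has lift $M$, then $RW(\xi)R^{-1}=W(M\xi)$ for all $\xi$. In particular, the operator $R$ determines $M$ modulo $2$.
\end{lem}

\begin{proof}
It suffices to treat one gate. Conjugation by $\ZZ_j$ multiplies $W$ by $(-1)^{x_j}=\ii^{2x_j^2}$. Conjugation by $Z_{jk}$ adds $x_k$ to $p_j$ and $x_j$ to $p_k$, and produces the sign $\ii^{2x_jx_k}$. For $\HH_j$, on one qubit, $\ii^{xp}\ZZ^x\XX^p=\ii^{-xp}\XX^p\ZZ^x=W(-p,x)$.
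\end{proof}

Conjugation cannot distinguish $R$ from $-R$. We now show that the third bit of the entries of $M$ does. For odd $t$, let $\chi(t)=1$ if $t\equiv\pm1\pmod8$ and $\chi(t)=-1$ if $t\equiv\pm3\pmod8$. The function $\chi$ is multiplicative. The next lemma is Levine's formula for the Arf invariant \cite{Le}; we include its short proof.

\begin{lem}\label{levine}
If $Q$ is an even $N\times N$ matrix over $\Z/8$ with odd determinant, then
\[\sum_{z\in\{0,1\}^N}\ii^{z^\T Qz}=2^{N/2}\chi(\det Q).\]
\end{lem}

\begin{proof}
The case $N=0$ is trivial. Otherwise the first row has an odd entry, which is off the diagonal. After permuting indices, the leading $2\times2$ block is $Q_1=\left(\begin{smallmatrix}2r&s\\s&2t\end{smallmatrix}\right)$ with $s$ odd. This block is invertible, so some $G$ of determinant 1 satisfies $G^\T QG=Q_1\oplus Q_2$, with $Q_2$ even. The substitution $z\mapsto Gz\bmod2$ only permutes the terms of the sum. Both sides of the formula are multiplicative under direct sums, so by induction it remains to treat $Q_1$. Its sum is
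\[1+(-1)^r+(-1)^t-(-1)^{r+t}=2(-1)^{rt},\]
and $\chi(\det Q_1)=\chi(4rt-1)=(-1)^{rt}$.
\end{proof}

The following proposition is the key step. Its proof combines the usual sum over paths \cite{Da} with a transfer matrix computation of a determinant.

\begin{prop}\label{amp}
Let $R$ be a real circuit with lift $M$. If $\det F$ is odd, then
\[\bra0R\ket0=2^{-m/2}\chi(\det F).\]
\end{prop}

\begin{proof}
Let $\ket+=\hh\ket0$. The circuit $\hh R\hh$ has lift $JMJ$, whose lower left block is $F$. It is therefore enough to prove, for every real circuit $R$, that
\begin{equation}\label{plus}
\bra+R\ket+=2^{-m/2}\chi(\det K)\quad\text{whenever $\det K$ is odd.}
\end{equation}

We read the gates in the order in which they act. We maintain a set $V$ of variables, consisting of $m$ \emph{initial} variables and one \emph{new} variable for each Hadamard gate read so far. Each wire carries one variable. These $m$ variables are \emph{live} and the others are \emph{dead}. We also maintain, over $\Z/8$, an even $V\times V$ matrix $Q$ and a $V\times m$ matrix $Y$. If $R$ is the part of the circuit already read and $M$ is its lift, they satisfy:
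\begin{enumerate}
\item[(a)] $R\ket+=2^{-|V|/2}\sum_{z\in\{0,1\}^V}\ii^{z^\T Qz}\ket{z_{\rm live}}$;
\item[(b)] the initial rows of $Y$ form $I$, and the live rows of $Y$ form $E$;
\item[(c)] the live rows of $QY$ form $K$, and the dead rows of $QY$ are zero.
\end{enumerate}
Live rows are listed in the order of their wires. At the start, $Q=0$ and $Y=I$.

For a gate $\ZZ_j$, add 2 to the diagonal entry of $Q$ at the live variable of wire $j$. For a gate $Z_{jk}$, add 1 to the two entries of $Q$ that join the live variables of wires $j$ and $k$. In both cases (a) holds again, $Y$ is unchanged, and the live rows of $QY$ change as the lift prescribes.

For a gate $\HH_j$, let $q$ be the live variable of wire $j$, and let $E_j$, $K_j$ be the current rows $j$ of $E$, $K$. Create a variable $q'$ and set $Q_{qq'}=Q_{q'q}=1$, all other new entries of $Q$ being zero. Give $Y$ the new row $Y_{q'}=-K_j$. Declare $q$ dead and $q'$ live on wire $j$. Property (a) follows from $\bra{z_{q'}}\HH\ket{z_q}=2^{-1/2}\ii^{2z_qz_{q'}}$. Row $q$ of $QY$ becomes $K_j+Y_{q'}=0$, row $q'$ is $Y_q=E_j$, and the other rows do not change. So wire $j$ now carries the pair of rows $(-K_j,E_j)$, as (b) and (c) require.

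At the end, order both the dead variables and the new variables by their Hadamard gates. Let $T$ be the submatrix of $Q$ with dead rows and new columns. It is lower triangular with unit diagonal, because a row of $Q$ only receives additional zeros after the step at which its variable dies. Complete $Y$ to a square matrix $Y'$ by appending the unit columns of the new variables. By (b), $\det Y'=\pm1$. By (c), listing the live rows before the dead rows,
\[QY'=\begin{pmatrix}K&*\\0&T\end{pmatrix}.\]
Hence $\det Q=\pm\det K$. By (a) and Lemma \ref{levine},
\[\bra+R\ket+=2^{-(m+|V|)/2}\sum_z\ii^{z^\T Qz}=2^{-m/2}\chi(\det Q),\]
which is \eqref{plus} since $\chi(-1)=1$.
\end{proof}

It follows that the lift determines the whole operator, by an explicit formula.

\begin{theo}\label{rho}
There is a group homomorphism $\rho$ from $\Theta_m$ to the orthogonal group in dimension $2^m$ that sends the lift of every real circuit to its operator. If $M\in\Theta_m$ and $\det F$ is odd, then $LF^{-1}$ and $F^{-1}E$ are even, and
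\begin{equation}\label{kernel}
\rho(M)=\chi(\det F)\;\Delta_{LF^{-1}}\;\hh\;X_{F^{-\T}}\;\Delta_{F^{-1}E}.
\end{equation}
\end{theo}

\begin{proof}
Suppose that $R$ has lift $I$. For any bit strings $x,y$, the circuits $\XX_y\hh R\XX_x$ and $\XX_y\hh\XX_x$ have the same lift. This lift is $J$ modulo 2, so Proposition \ref{amp} gives $\bra y\hh R\ket x=\bra y\hh\ket x$. Hence $R=I$ as an operator. If $R$ and $R'$ have the same lift $M$, choose a circuit $R''$ with lift $M^{-1}$. Then $R''R=I=R''R'$, so $R=R'$. Thus $\rho$ is well defined, and it is clearly a homomorphism.

For an even matrix $\Gamma$, the matrix $\tau(\Gamma)=\left(\begin{smallmatrix}I&0\\\Gamma&I\end{smallmatrix}\right)$ is a product of lifts of gates $\ZZ_j$ and $Z_{jk}$, and $\rho(\tau(\Gamma))=\Delta_\Gamma$.

For $G\in\GL_m(\Z/8)$, put $\Lambda(G)=\mathrm{diag}(G,G^{-\T})$. We claim that $\Lambda(G)\in\Theta_m$ and
\[\rho(\Lambda(G))=\chi(\det G)X_G.\]
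Both sides are multiplicative in $G$. By Gaussian elimination, $\GL_m(\Z/8)$ is generated by the elementary transvections and by the matrices that multiply one coordinate by $-1$ or by $5$. Transvections are covered by \eqref{cnotlift}, and the multiplier $-1$ by the lift of $\HH_j^2$. For the multiplier 5, the commutator of the lifts of $\XX_j$ and $\ZZ_j$ acts on $(x_j,p_j)$ as
\begin{equation}\label{five}
\begin{pmatrix}1&-2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2&1\end{pmatrix}\equiv\begin{pmatrix}5&0\\0&5\end{pmatrix}\pmod8.
\end{equation}
Its image under $\rho$ is $\XX_j\ZZ_j\XX_j\ZZ_j=-I=\chi(5)I$. This proves the claim.

Now let $\det F$ be odd. The symplectic relations show that $LF^{-1}$ and $F^{-1}E$ are symmetric and that $K=LF^{-1}E-F^{-\T}$. The matrix $M$ sends $(0,F^{-1}y)$ to $(y,LF^{-1}y)$, and it sends $(x,-F^{-1}Ex)$ to a vector $(0,*)$. Since it preserves the parity of $x\cdot p$, both symmetric matrices are even. Block multiplication gives
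\[M=\tau(LF^{-1})\,J^{-1}\,\Lambda(F^{-\T})\,\tau(F^{-1}E),\]
and applying $\rho$ yields \eqref{kernel}.
\end{proof}

\begin{rem}
By \eqref{five}, the lift modulo 4 does not determine the sign. The appearance of the modulus 8 has a classical counterpart. Second order theta constants transform under the Clifford group \cite{Ru}, and quotients of theta constants are invariant under Igusa's group $\Gamma(4,8)$ \cite{Ig}. The existence of $\rho$ is thus close to known transformation laws, and \eqref{kernel} is a finite analogue of the integral kernel of a metaplectic operator. What we claim as new is the use of $\rho$ to compute with circuits.
\end{rem}

A layer of Hadamard gates can always make $\det F$ odd. The argument is standard (compare \cite{AG}).

\begin{lem}\label{chart}
Let $M\in\Theta_m$. Let $S^c$ index the lexicographically first maximal set of rows of $F$ that are independent modulo $2$, and let $S$ be its complement. Then the upper right block of $J_SM$ has odd determinant.
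\end{lem}

\begin{proof}
We work modulo 2. The block has the rows $F_j$ for $j\notin S$ and $L_j$ for $j\in S$. Let $t$ be in its kernel. Then $Ft=0$, so $F^\T Lt=L^\T Ft=0$. Since $(Lt)_j=0$ for $j\in S$, this says that $\sum_{j\notin S}(Lt)_jF_j=0$. By independence $Lt=0$. Thus $M(0,t)=0$, and $t=0$.
\end{proof}

\section{Normal forms with their global phase}\label{NF}

\begin{theo}[Exact canonical form]\label{main}
Let $C$ be a circuit of $\ell$ gates $\HH_j$, $\PP_j$, $X_{jk}$ on $n$ qubits. A deterministic algorithm computes in time $O(\ell n+n^\omega)$ an exact equality
\begin{equation}\label{nf}
C=\HH_\alpha\PP_dZ_D\,\hh\,\ee^{\ii\varphi}\XX_u\ZZ_v\PP_bZ_BX_A,
\end{equation}
where $\alpha,d,u,v,b\in\F^n$, the matrices $D,B$ are binary and symmetric with zero diagonal, $A\in\GL_n(\F)$, and $\ee^{\ii\varphi}$ is a power of $\zeta$.

The algorithm reads the gates once, spending $O(n)$ time on each and storing $O(n^2)$ bits while it reads. Its output depends only on the operator $C$, so two circuits are equal as matrices if and only if their outputs coincide.
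\end{theo}

Expression \eqref{nf} is the form of \cite[Theorem 5]{Ba} before the cancellation of adjacent Hadamard gates performed there. The algorithm is summarized in Figure \ref{algo}.

\begin{figure}[ht]
\fbox{\parbox{0.96\textwidth}{
\texttt{INPUT}: a circuit $C$ of gates $\HH_j,\PP_j,X_{jk}$ on qubits $0,\dots,n-1$.

\texttt{OUTPUT}: the parameters of \eqref{nf}.
\begin{enumerate}
\item Set $M\leftarrow I_{2n+2}$ over $\Z/8$, and call its rows $x_0,\dots,x_n,p_0,\dots,p_n$.
\item For each gate, in the order in which the gates act:

$\HH_j$:\quad $(x_j,p_j)\leftarrow(-p_j,x_j)$.

$X_{jk}$:\quad $x_j\leftarrow x_j+x_k$;\ \ $p_k\leftarrow p_k-p_j$.

$\PP_j$:\quad $p_j\leftarrow p_j+x_n$;\ \ $p_n\leftarrow p_n+x_j$;\ \ $x_n\leftarrow x_n+x_j$;\ \ $p_j\leftarrow p_j-p_n$.
\item Find the set $S$ of Lemma \ref{chart} and set $M\leftarrow J_SM$.
\item Compute $\det F$, $F^{-1}$, $LF^{-1}$ and $F^{-1}E$.
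\item Compute $\Gamma$ and $\varphi$ by \eqref{Gamma}, and convert \eqref{mid} into \eqref{nf}.
\end{enumerate}}}
\caption{Computing the exact canonical form.}\label{algo}
\end{figure}

\begin{proof}
Put $m=n+1$. By \eqref{real} and \eqref{cnotlift}, step 2 computes the lift of a real circuit for $\widehat C$, using at most four row operations per gate.

Let $\alpha$ be the indicator vector of $S\setminus\{n\}$. Let $\varepsilon=1$ if $n\in S$ and $\varepsilon=0$ otherwise. From now on $M$ is the matrix obtained after step 3. Then $\det F$ is odd and
\[\rho(M)=\HH_n^{\varepsilon}\,\widehat{\HH_\alpha C}.\]
Put $\sigma=\chi(\det F)$ and
\[\Omega=\begin{pmatrix}LF^{-1}&F^{-\T}\\F^{-1}&F^{-1}E\end{pmatrix}.\]
By Theorem \ref{rho}, $\Omega$ is even and $\bra{y'}\rho(M)\ket{x'}=\sigma2^{-m/2}\ii^{w^\T\Omega w}$, where $w=(y',x')$.

Take $y'=(y,s)$ and $x'=(x,0)$, and write $z=(y,x)\in\{0,1\}^{2n}$. Let $\Omega_0$ be the principal submatrix of $\Omega$ on the coordinates of $z$. Let $\lambda$ be the column of $s$ restricted to these coordinates, and let $2c$ be the diagonal entry at $s$. With $t=\lambda\cdot z+c$, we get
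\begin{equation}\label{entries}
\bra{y,s}\rho(M)\ket{x,0}=\sigma\,2^{-m/2}\,\ii^{z^\T\Omega_0z}(-1)^{st}.
\end{equation}
We recover the complex entries from \eqref{real}. Note that $t^2$ modulo 4 is the parity of $t$.
\medskip

\texttt{Case 1}: $\varepsilon=0$. Since $1+\ii(-1)^t=\sqrt2\,\zeta\,\ii^{-t^2}$,
\[\bra y\HH_\alpha C\ket x=\sigma\zeta\,2^{-n/2}\,\ii^{z^\T\Omega_0z-t^2}.\]

\texttt{Case 2}: $\varepsilon=1$. Apply $\HH_n$ to \eqref{entries}. The entry $\bra{y,s}\widehat{\HH_\alpha C}\ket{x,0}$ equals $\sigma2^{-n/2}\ii^{z^\T\Omega_0z}$ if $s\equiv t\pmod2$, and it is zero otherwise. Hence
\[\bra y\HH_\alpha C\ket x=\sigma\,2^{-n/2}\,\ii^{z^\T\Omega_0z+t^2}.\]

To treat the two cases together, let $\eta=2\varepsilon-1$ and define
\begin{equation}\label{Gamma}
\Gamma=\Omega_0+\eta\lambda\lambda^\T+2c\,\mathrm{diag}(\lambda),\qquad \ee^{\ii\varphi}=\sigma\,\zeta^{1-\varepsilon}\,\ii^{\eta c^2}.
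\end{equation}
Expanding $t^2$ and using $z_j^2=z_j$, we find $\bra y\HH_\alpha C\ket x=\ee^{\ii\varphi}2^{-n/2}\ii^{z^\T\Gamma z}$. Write $\Gamma=\left(\begin{smallmatrix}\Gamma_1&A\\A^\T&\Gamma_2\end{smallmatrix}\right)$ according to $z=(y,x)$. Then
\[\bra y\HH_\alpha C\ket x=\ee^{\ii\varphi}\,2^{-n/2}\,\ii^{y^\T\Gamma_1y}(-1)^{y^\T Ax}\,\ii^{x^\T\Gamma_2x}.\]
The matrix $A$ is invertible modulo 2, for otherwise two columns of the unitary $\HH_\alpha C$ would be proportional. Therefore
\begin{equation}\label{mid}
C=\ee^{\ii\varphi}\,\HH_\alpha\,\Delta_{\Gamma_1}\,\hh\,X_A\,\Delta_{\Gamma_2}.
\end{equation}
By \eqref{rules}, $X_A\Delta_{\Gamma_2}=\Delta_{A^{-\T}\Gamma_2A^{-1}}X_A$. Use \eqref{diag} to write $\Delta_{\Gamma_1}=\PP_dZ_D\ZZ_u$ and $\Delta_{A^{-\T}\Gamma_2A^{-1}}=\ZZ_v\PP_bZ_B$. Moving $\ZZ_u$ through $\hh$ and reducing $A$ modulo 2 gives \eqref{nf}.

Step 2 costs $O(\ell n)$. The other steps involve one selection of independent rows and a bounded number of products, inverses and determinants, so they cost $O(n^\omega)$.

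It remains to show that the output is canonical. By Lemma \ref{pauli}, the operator $C$ determines the lift of $\widehat C$ modulo 2, hence $S$ and $\alpha$. Let $\delta_1$ and $\delta_2$ give the diagonal entries of $\ZZ_u\PP_dZ_D$ and $\ZZ_v\PP_bZ_B$. Equation \eqref{nf} says that
\[\bra y\HH_\alpha C\ket x=\ee^{\ii\varphi}2^{-n/2}\,\delta_1(y)\,(-1)^{y^\T Ax}\,\delta_2(Ax).\]
Setting $x=y=0$ determines $\ee^{\ii\varphi}$. Setting $x=0$ then determines $\delta_1$, and setting $y=0$ determines $x\mapsto\delta_2(Ax)$. The remaining factor determines $A$, and hence $\delta_2$. Finally $\delta_1$ and $\delta_2$ determine $u,d,D$ and $v,b,B$.
\end{proof}

\begin{example}
Let $n=1$ and $C=(\HH\PP)^3$. Step 2 gives
\[M=\left(\begin{array}{rr|rr}-1&-2&0&2\\2&-2&-2&3\\\hline0&-2&-1&2\\2&-3&-2&4\end{array}\right).\]
Only the second row of $F$ is nonzero modulo 2, so $S=\{0\}$, $\alpha=1$ and $\varepsilon=0$. After step 3,
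\[F=\begin{pmatrix}1&-2\\-2&3\end{pmatrix},\quad F^{-1}=\begin{pmatrix}-3&-2\\-2&-1\end{pmatrix},\quad LF^{-1}=\begin{pmatrix}-4&-2\\-2&0\end{pmatrix},\quad F^{-1}E=\begin{pmatrix}-4&-2\\-2&-2\end{pmatrix}.\]
Thus $\sigma=\chi(-1)=1$, $\lambda=(-2,-2)$, $c=0$ and $\Gamma\equiv\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\pmod4$. Equation \eqref{mid} reads $C=\zeta\HH\HH=\zeta I$, which is the familiar value of $(\HH\PP)^3$.
\end{example}

\begin{rem}
Pauli, $\cz$ and $\mathtt{SWAP}$ gates are words of bounded length in the three basic gates, so they may also occur in the input. A row of $M$ can be stored as three bit vectors. A gate is then a bounded number of bitwise operations on such vectors, so word-level parallelism applies as it does to an ordinary tableau.
\end{rem}

The second normal form of \cite[Theorem 13]{Ba} has two $\cz$ layers of depth at most one. We obtain this shape within the same time bound.

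\begin{cor}[$\cz$-reduced form]\label{reduced}
In time $O(\ell n+n^\omega)$ one can compute an exact equality
\[C=\HH_\alpha\PP_dX_{A_1}Z_{D'}\,\hh\,\ee^{\ii\varphi}\XX_u\ZZ_vX_{A_2}Z_{B'}X_{A_3}\PP_b,\]
where $Z_{D'}$ and $Z_{B'}$ have depth at most one, and each of $A_1,A_3$ is triangular for some ordering of the qubits.
\end{cor}

\begin{proof}
Dumas and Pernet \cite{DP} factor a symmetric matrix over any field, in time $O(n^\omega)$, as $\Pi TNT^\T\Pi^\T$. Here $\Pi$ is a permutation matrix, $T$ is lower triangular with unit diagonal, and $N$ is block diagonal with blocks of size at most two. Apply this over $\F$ to a symmetric matrix $D$ with zero diagonal. Congruence over $\F$ preserves a zero diagonal, so $N$ has one too. Hence $D=G^\T D'G$ over $\F$, where $G=\Pi T^\T\Pi^\T$ and $D'=\Pi N\Pi^\T$ has at most one nonzero entry in each row.

Over the integers, $G^\T D'G$ is even and congruent to $D$ modulo 2. By \eqref{diag} and \eqref{rules}, $X_G^{-1}Z_{D'}X_G=\ZZ_wZ_D$, where $w$ is half the diagonal of $G^\T D'G$. After moving the Pauli factors with \eqref{rules}, the two diagonal operators in \eqref{mid} take the form
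\[\Delta_{\Gamma_1}=\PP_dX_G^{-1}Z_{D'}\ZZ_uX_G,\qquad\Delta_{\Gamma_2}=X_{G'}^{-1}\ZZ_{v'}Z_{B'}X_{G'}\PP_b.\]
Substitute these in \eqref{mid} and apply \eqref{rules} again. This gives the stated form with $A_1=G^{-1}$, $A_2=G^{-\T}AG'^{-1}$, $A_3=G'$ and $v=A_2^{-\T}v'$.
\end{proof}

\section{Stabilizer states, graph states and amplitudes}\label{states}

Every stabilizer state is equivalent to a graph state under local Clifford gates \cite{VDD}. Applying \eqref{nf} to $\ket0$ gives this equivalence as an equality of vectors.

\begin{cor}
For a circuit $C$ of $\ell$ gates, one can compute in time $O(\ell n+n^\omega)$ an exact equality $C\ket0=\ee^{\ii\varphi}\HH_\alpha\ZZ_u\PP_d\ket{G_D}$, where $\ket{G_D}=Z_D\hh\ket0$ is a graph state.
\end{cor}

The matrix $M$ can also be used online, in circuits with measurements. We handle measurements through the inverse tableau, as in \cite{Gi}.

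\begin{theo}[Phase-sensitive simulation]\label{sim}
A stabilizer vector $\psi$ on $n$ qubits, initially $\ket0$, can be maintained with its global phase in $O(n^2)$ bits, at the following worst-case costs.
\begin{enumerate}
\item A gate $\HH_j$, $\PP_j$ or $X_{jk}$ takes time $O(n)$.
\item A measurement of $\ZZ_j$ takes time $O(n)$ if its outcome is determined, and $O(n^2)$ otherwise. The vector is replaced by its normalized projection.
\item At any point, after a preprocessing of time $O(n^\omega)$, each amplitude $\braket{y|\psi}$ of the current vector can be computed exactly in time $O(n^2)$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $m=n+1$. We store $M\in\Theta_m$ such that $R=\rho(M)$ satisfies
\[R\ket0=\mathrm{Re}\,\psi\otimes\ket0+\mathrm{Im}\,\psi\otimes\ket1.\]
Gates are applied as in step 2 of Figure \ref{algo}.

The projectors of $\ZZ_j$ are real, so measuring $\ZZ_j$ on $\psi$ amounts to measuring it on $R\ket0$. Let $e$ and $f$ be the rows $j$ of $E$ and $F$. The matrix $M^{-1}$ sends the unit vector of coordinate $p_j$ to $(-f,e)$, so $e\cdot f$ is even. By Lemma \ref{pauli}, $R^{-1}\ZZ_jR=W(-f,e)$. Therefore
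\[\ZZ_jR\ket0=\theta R\ket{f\bmod2},\qquad\theta=\ii^{e\cdot f}=\pm1.\]
If $f\equiv0\pmod2$, the outcome is $\theta$ and the vector does not change. Otherwise the outcomes $\mu=\pm1$ are equally likely, and the new vector is
\[R\,\frac{\ket0+\mu\theta\ket{f\bmod2}}{\sqrt2}=RR'\ket0.\]
To build $R'$, choose $k$ with $f_k$ odd. Apply $\HH_k$, then $\ZZ_k$ if $\mu\theta=-1$, then a $\cnot$ from $k$ to every other position where $f$ is odd. Multiplying $M$ on the right by the lift of $R'$ takes $O(n)$ column operations.

For amplitudes, take $S$ from Lemma \ref{chart}, and let $F',L'$ be the right-hand blocks of $J_SM$. Compute $\sigma=\chi(\det F')$ and $\Xi=L'F'^{-1}$. By \eqref{kernel}, $R\ket0=\sigma\HH_S\Delta_\Xi\hh\ket0$. For $j\in S$, row $j$ of $L'$ is $F_j$. Modulo 2 it is a combination of the rows of $F'$ indexed by $S^c$. Hence $\Xi_{jk}$ is even for all $j,k\in S$.

The sum over the variables in $S$ consequently factorizes. For $y'\in\{0,1\}^m$, let $\bar y$ be $y'$ with its coordinates in $S$ replaced by zero. Then
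\[\bra{y'}R\ket0=\sigma\,2^{-(m+|S|)/2}\,\ii^{\bar y^\T\Xi\bar y}\prod_{j\in S}\left(1+(-1)^{y'_j+(\Xi\bar y)_j+\Xi_{jj}/2}\right).\]
This is evaluated in time $O(n^2)$. The choices $y'=(y,0)$ and $y'=(y,1)$ give the real and imaginary parts of $\braket{y|\psi}$.
\end{proof}

In particular an amplitude $\bra yC\ket x$ is computed exactly in time $O(\ell n+n^\omega)$. The same holds for the inner product of two states prepared by circuits of total length $\ell$. Table \ref{table} compares the worst-case bounds. The algorithm of \cite{PS} can still be faster on circuits of small treewidth.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Method&Output, with exact phase&Time\\\hline
Bataille \cite{Ba}&normal form&$O(\ell n^2)$\\
CH-form \cite{BBC}, quadratic forms \cite{dBH}&state, one amplitude&$O(\ell n^2)$\\
Pang and Solomonik \cite{PS}&one amplitude&$O(\ell n^{\omega-1})$\\
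Theorems \ref{main} and \ref{sim}&all of the above&$O(\ell n+n^\omega)$\\\hline
\end{tabular}
\caption{Circuits of $\ell\ge n$ gates on $n$ qubits.}\label{table}
\end{table}

\section{Gate count}\label{count}

The purpose of the second form in \cite{Ba} is to reach $O(n^2/\log n)$ two-qubit gates. Tamiya \cite{Ta} has since shown that the worst-case $\cnot$ depth of Clifford operators is $(4+o(1))n/\log_2n$. His randomized construction, which works up to a global phase, thus uses at most $(2+o(1))n^2/\log_2n$ two-qubit gates. We do not improve this count. We show that it can be reached deterministically, with the exact phase, within the time of Theorem \ref{main}. The tool is the block method known from the synthesis of $\cnot$ circuits \cite{PMH}.

\begin{prop}
In time $O(\ell n+n^\omega)$ one can compute a phase $\varphi$ and a stabilizer circuit $C'$ on the same $n$ qubits, with at most $(2+o(1))n^2/\log_2n$ gates $\cnot$ and $\cz$, such that $C=\ee^{\ii\varphi}C'$.
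\end{prop}

\begin{proof}
Start from \eqref{nf}, and factor $A$ into a permutation matrix and two triangular matrices. The permutation costs at most $3n$ $\cnot$ gates. It remains to implement two $\cz$ layers and two triangular $\cnot$ layers.

Cut the qubits into consecutive blocks of size $k$, the last one possibly smaller. In a block, let each wire in turn receive all sums of the earlier wires of the block, following a cyclic Gray code. This takes fewer than $2^k$ $\cnot$ gates. Every nonzero parity of the block appears on a wire at some moment, and the block is restored at the end.

For a $\cz$ layer, the gates between a block and a given later qubit amount to one $\cz$ gate, applied when the appropriate parity appears. The gates inside the block are applied directly. For a lower triangular $\cnot$ layer, treat the blocks from last to first. Add the appropriate parity of the block to each later qubit with one $\cnot$, and then apply the diagonal block with at most $k^2$ gates. The upper triangular case is symmetric. All these identities are exact.

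Each of the four layers uses at most $n^2/(2k)+\lceil n/k\rceil(2^k+k^2)$ gates. Taking $k=\lfloor\log_2n-\log_2\log_2n\rfloor$ gives the stated total. Once $A$ is factored, the gates can be listed in time $O(n^2)$ by bucket sorting, for each block, the later qubits according to the parity they need.
\end{proof}

\section{Conclusion and open questions}

Three bits per tableau entry and one extra qubit suffice to keep the global phase of a stabilizer circuit. The phase then costs a constant factor per gate and one final computation in time $O(n^\omega)$. This reduces the time for the exact normal form of \cite{Ba} from $O(\ell n^2)$ to $O(\ell n+n^\omega)$, and it removes the quadratic cost of Hadamard gates from phase-sensitive simulation.

All bounds in this paper are proved, and we report no implementation. It would be useful to find the sizes at which the method overtakes the CH-form in practice. We also leave open whether the term $n^\omega$ can be avoided deterministically for circuits with fewer than $n^{\omega-1}$ gates.

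\end{document}
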